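\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\ja}{ja}
\DeclareMathOperator{\fa}{fa}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fra}{\mathfrak a}
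\newcommand{\frb}{\mathfrak b}
\newcommand{\frd}{\mathfrak d}
\newcommand{\lo}{\otimes^{\mathrm L}}

\title{Uniform regularity criteria for strong generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dey, Lank and Takahashi showed that all quotients of a commutative Noetherian ring have strongly generated module categories exactly when all its integral quotients have nonzero cohomology annihilator. We characterize these rings by uniform versions of the regularity criteria of Serre and Kunz. In any characteristic, it suffices to test annihilation on Artinian principal ideal rings. In prime characteristic, the condition is that Frobenius be flat up to a single nonzero multiplier on each integral quotient. The uniformity cannot be removed: there are two-dimensional locally excellent domains, of prime and of mixed characteristic, whose integral quotients have open regular loci and whose bounded derived categories have no strong generator.
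\end{abstract}

\maketitle

\section{Introduction}

This article asks which commutative Noetherian rings have the property that the module category of every quotient ring admits a strong generator. We answer with conditions on the singularities of the ring, and we show that these conditions cannot be checked one point at a time.

Let $R$ be a Noetherian ring. Roughly, a finitely generated module $G$ is a \textit{strong generator} of $\md R$ if all syzygies of some fixed order are built from $G$ in a bounded number of extensions. Iyengar and Takahashi \cite{IT16} introduced this notion and related it to the \textit{cohomology annihilator} $\ca(R)$, the ideal of elements that kill all sufficiently high Ext modules between finitely generated modules. See \S\ref{sec:generation} for details.

The main theorem of Dey, Lank and Takahashi \cite{DLT} states that $\md R/\p$ has a strong generator for every prime $\p$ if and only if $\ca(R/\p)\neq0$ for every prime $\p$. By Aoki's theorem \cite{Aoki}, this holds for quasi-excellent rings of finite Krull dimension. It also holds for other rings, such as arbitrary Dedekind domains. Both sides of the equivalence quantify over all modules, so it does not say which rings these are.

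For classical generators the answer is known: the condition is that each $R/\p$ be J-0, that is, regular on a nonempty open set \cite{IT19,DL}. For strong generators there is a natural candidate:
\begin{equation}\label{eq:naive}
\text{$\dim R<\infty$, each $R/\p$ is J-0, and the formal fibers of $R$ are regular.}
\end{equation}
Known results show that \eqref{eq:naive} is necessary, and that it is sufficient for local rings and for $\mathbb Q$-algebras (Remark~\ref{rmk:naive}). We will see that it is not sufficient in general. Our main result supplies correct criteria, with no hypothesis on formal fibers or on finite extensions.

By a \textit{jet} of $R$ we mean a module-finite $R$-algebra that is an Artinian principal ideal ring, such as a finite length quotient of a discrete valuation ring finite over $R$. In characteristic $p$, we write $A^{[p]}$ for the entrywise $p$-th power of a matrix $A$. For $K\subseteq R^r$, we write $K^{[p]}$ for the submodule generated by the entrywise $p$-th powers of the vectors in $K$.

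\begin{introthm}\label{thm:A}
For a Noetherian ring $R$, the following are equivalent:
\begin{enumerate}
\item $\md R/\p$ admits a strong generator for every prime $\p$.
\item For every prime $\p$ there are a nonzero $a\in R/\p$ and an integer $n$ such that $a\Tor_i^{R/\p}(S,S)=0$ for all $i\geq n$ and all jets $S$ of $R/\p$.
\end{enumerate}
If $R$ has prime characteristic $p$, then they are also equivalent to:
\begin{enumerate}
\item[(3)] $\dim R<\infty$, and for every prime $\p$ there is a nonzero $a\in R/\p$ such that
\[
a\cdot\ker(A^{[p]})\subseteq(\ker A)^{[p]}\quad\text{for every matrix $A$ over $R/\p$.}
\]
\end{enumerate}
\end{introthm}

Condition (2) is Serre's criterion for regularity, with residue fields replaced by their curvilinear thickenings. For $a=1$, the inclusion in (3) says that Frobenius is flat, which is Kunz's criterion \cite{Kunz}. Condition (3) is pure linear algebra: relations among $p$-th powers come from $p$-th powers of relations, up to one multiplier.

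Theorem~\ref{thm:A} follows from a comparison of ideals in a single ring. Let $\ja(R)$ and $\fa(R)$ be the ideals of elements $a\in R$ that have the properties in (2) and (3), respectively, over $R$ itself.

\begin{introthm}\label{thm:B}
Let $R$ be a Noetherian ring of finite Krull dimension $d$.
\begin{enumerate}
\item If $R$ has prime characteristic and $a\in\fa(R)$, then $a^{8(d+1)^3}$ annihilates $\Ext^{i}_R(M,N)$ for all $i>2d$ and all $M,N\in\md R$.
\item If each $R/\p$ is J-0, then $\sqrt{\ca(R)}=\sqrt{\ja(R)}$. In prime characteristic this ideal also equals $\sqrt{\fa(R)}$.
\end{enumerate}
\end{introthm}

Part (1) is a quantitative form of Kunz's theorem. It does not assume $F$-finiteness, and its exponent does not depend on the characteristic. Our last result disproves the sufficiency of \eqref{eq:naive}.

\begin{introthm}\label{thm:C}
Let $p$ be a prime number and $(n_i)_{i\geq1}$ a sequence of positive integers prime to $p$. There is a two-dimensional Noetherian domain $R$, which may be chosen of characteristic $p$ or of mixed characteristic $(0,p)$, such that:
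\begin{enumerate}
\item every local ring of $R$ is an excellent hypersurface;
\item the regular locus of $R/\q$ is open for every prime $\q$;
\item $\md R/\q$ admits a strong generator for every nonzero prime $\q$;
\item $\md R$ admits a strong generator if and only if $D^b(\md R)$ does, if and only if the sequence $(n_i)$ is bounded.
\end{enumerate}
\end{introthm}

For unbounded $(n_i)$, the category $D^b(\md R)$ thus has a classical generator, and a strong generator at every localization at a prime, but no strong generator.

The closest earlier comparison of annihilators is due to Kimura \cite{Kimura}, who determines the radical of $\ca(R)$ in degree $d+1$ for local rings and for rings with a dualizing complex. Frobenius pushforwards were shown to generate in the $F$-finite case in \cite{BILMP}. Several of our methods have precedents.
\begin{itemize}
\item The jet criterion rests on Bhatt's derived direct summand theorem \cite{Bhatt}. It bounds exponents by a \v Cech complex on a blow-up, as in proofs of the Brian\c con--Skoda theorem.
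\item Theorem~\ref{thm:B}(1) makes quantitative the proof of Kunz's theorem by Bhatt and Scholze \cite[\S11]{BS}. Its converse is a uniform version of the acyclicity theorem of Peskine and Szpiro \cite{PS}.
\item The rings of Theorem~\ref{thm:C} are a relative form of Hochster's construction \cite{Hochster}.
\end{itemize}
Two limitations remain. In mixed characteristic we prove only criterion (2), and no analogue of (3). Also, the exponents in Theorem~\ref{thm:B}(2) depend on $R$ and not only on $d$.

\begin{notation}
Rings are commutative, and $R$ always denotes a Noetherian ring. We write $\md R$ for the category of finitely generated $R$-modules and $(-)^\vee$ for Matlis duality. In characteristic $p$, we write $R^{(e)}$ for $R$ viewed as an $R$-algebra through the $e$-th power of Frobenius.
\end{notation}

\section{Generation and annihilators}\label{sec:generation}

This section fixes terminology, records the results we import, and proves two preparatory lemmas.

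\subsection{Strong generators}

\begin{definition}
Let $G\in\md R$. Let $|G|_1$ consist of the direct summands of finite sums of copies of $G$. Let $|G|_{n+1}$ consist of the direct summands of extensions of a module in $|G|_1$ by a module in $|G|_n$.
\begin{enumerate}
\item $G$ is a \textbf{strong generator} of $\md R$ if it has $R$ as a summand and, for some $s$ and $n$, all $s$-th syzygies lie in $|G|_n$.
\item An object of $D^b(\md R)$ is a \textbf{strong generator} if it builds every object using shifts, finite sums, summands and a bounded number of cones.
\item $\ca^n(R)$ is the annihilator of $\Ext_R^{\geq n}(\md R,\md R)$, and $\ca(R)=\bigcup_n\ca^n(R)$.
\end{enumerate}
\end{definition}

\begin{theorem}[\cite{DLT}]\label{thm:DLT}
The following are equivalent:
\begin{enumerate}
\item $\ca(R/\p)\neq0$ for all primes $\p$;
\item $\md R/\p$ has a strong generator for all primes $\p$;
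\item $D^b(\md R/\p)$ has a strong generator for all primes $\p$.
\end{enumerate}
These conditions imply $\dim R<\infty$. They hold when $R$ is quasi-excellent of finite Krull dimension.
\end{theorem}

\begin{remark}\label{rmk:known}
We also use the following facts.
\begin{enumerate}
\item If $\md R$ has a strong generator, then so does $D^b(\md R)$ \cite[Corollary 4.6, Lemma 7.1]{IT16}. If $R$ is a domain and $D^b(\md R)$ has one, then $\ca(R)\neq0$ \cite[Theorem 5]{EL}.
\item If $R$ is complete local of dimension $d$, then both $\ca^{d+1}(R)$ and $\ca(R)$ define the singular locus \cite[Theorem 2.5, Corollary 2.6]{Kimura}.
\item If $Q$ is a regular Noetherian ring and $Y\to\Spec Q$ is proper and surjective, then $Q\to\mathrm R\Gamma(Y,\mathcal O_Y)$ splits in $D(Q)$ \cite[Theorem 1.2]{Bhatt}.
\end{enumerate}
\end{remark}

\subsection{Annihilators}

\begin{definition}
\leavevmode
\begin{enumerate}
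\item $\ja(R)$ consists of the $a\in R$ for which there is an $n$ with $a\Tor_i^R(S,S)=0$ for all $i\geq n$ and all jets $S$.
\item In characteristic $p$, the ideal $\fa(R)$ consists of the elements of $R^{(1)}=R$ that annihilate $\Tor^R_1(M,R^{(1)})$ for all $M\in\md R$.
\end{enumerate}
\end{definition}

If $A$ is a presentation matrix of $M$, then $\Tor_1^R(M,R^{(1)})=\ker(A^{[p]})/(\ker A)^{[p]}$. So this agrees with the introduction. Quotients and finite products of jets are jets. In particular, an element of $\ja(R)$ kills $\Tor^R_{\geq n}(S,S')$ for any two jets $S,S'$. A jet $S$ is self-injective, and every finitely generated $S$-module is a direct sum of quotient rings of $S$.

The next lemma is standard; compare \cite[Lemma 2.2]{Kimura}.

\begin{lemma}\label{lem:fl}
For $n\geq1$ and $a\in R$, the following are equivalent:
\begin{enumerate}
\item $a\in\ca^n(R)$;
\item $a\Tor_n^R(M,N)=0$ for all $M,N$ of finite length;
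\item $a\Tor_i^R(M,N)=0$ for all $i\geq n$ and all $R$-modules $M,N$;
\item $a\in\ca^n(\widehat{R_\m})$ for all maximal ideals $\m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a complex of finitely generated modules. By Krull's intersection theorem, a homology class of $X$ is zero if it vanishes in $X/\m^jX$ for all $j$ and all maximal $\m$. Hence, for $M,N\in\md R$, an element kills $\Tor_i(M,N)$ or $\Ext^i(M,N)$ once it does so with $N$ replaced by each $N/\m^jN$.

Applying this in both variables of Tor, and then taking syzygies and direct limits, gives (2)$\Rightarrow$(3). For $N$ of finite length, $\Ext^i(M,N)$ is the Matlis dual of $\Tor_i(M,N^\vee)$. This gives (3)$\Rightarrow$(1)$\Rightarrow$(2). Finally, (2) holds for $R$ exactly when it holds for every $\widehat{R_\m}$.
\end{proof}

By (3), we have $\ca(R)\subseteq\ja(R)$, the ideal $\ca(R)$ maps into $\ca(R_\q)$ for each prime $\q$, and $R[1/a]$ is regular for $a\in\ca(R)$.

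\begin{remark}\label{rmk:naive}
Let $R$ be a local domain. Lemma~\ref{lem:fl} gives $\ca(R)=R\cap\ca(\widehat R)$. By Remark~\ref{rmk:known}(2), this ideal is nonzero exactly when the generic formal fiber of $R$ is regular. Hence the conditions of Theorem~\ref{thm:DLT} imply \eqref{eq:naive}, and the converse holds for local rings. It also holds for $\mathbb Q$-algebras, for which \eqref{eq:naive} means quasi-excellent of finite dimension.
\end{remark}

Stronger finiteness statements than the following appear in \cite{DJKN}.

\begin{lemma}\label{lem:bounded}
Suppose that $\dim R<\infty$ and that each $R/\p$ is J-0. Fix $L\geq0$. Then the embedding dimension of $R_\m$ and the Bass numbers $\mu^i(R_\m)$ for $i\leq L$ are bounded independently of the maximal ideal $\m$.
\end{lemma}

\begin{proof}
For each prime $\p$, choose $s\notin\p$ such that $A=(R/\p)[1/s]$ is regular and $\Ext^t_R(R/\p,R)[1/s]$ is $A$-free for $t\leq L$. By Noetherian induction, finitely many of the sets $V(\p)\setminus V(s)$ cover $\Spec R$.

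Let $\m$ lie in one of them, and put $h=\dim A_\m\leq\dim R$. Then $\m R_\m$ is generated by $\p$ and $h$ further elements. The spectral sequence
\[
\Ext^u_{A_\m}(R/\m,\Ext^t_{R_\m}(A_\m,R_\m))\Rightarrow\Ext^{u+t}_{R_\m}(R/\m,R_\m)
\]
shows that, for $i\leq L$, the number $\mu^i(R_\m)$ is at most the rank of $\Ext_R^{i-h}(R/\p,R)$ over $R/\p$.
\end{proof}

\section{Proofs}

We treat jets first and Frobenius second. We then deduce Theorems~\ref{thm:B} and~\ref{thm:A}, and end with the examples.

\subsection{Jets}

\begin{lemma}\label{lem:jetreg}
If $a\in\ja(R)$, then $R[1/a]$ is regular of finite Krull dimension.
\end{lemma}

\begin{proof}
Let $n\geq1$ be as in the definition of $\ja(R)$. Let $\q$ be a prime not containing $a$, and let $\m\supseteq\q$ be maximal. We show that $R_\q$ is regular of dimension less than $n$. If $a\notin\m$, this follows by taking $S=R/\m$.

Otherwise, put $R'=\widehat{R_\m}$. Take a prime of $R'$ over $\q$, and enlarge it to a prime $\q'$ maximal among those not containing $a$. Then $\dim R'/\q'=1$, so the normalization $V$ of $R'/\q'$ is a discrete valuation ring finite over $R'$. Its finite length quotients are jets of $R$. As in the proof of Lemma~\ref{lem:fl}, it follows that $a\Tor_n^{R'}(V,V)=0$.

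Since $V_{\q'}$ is the residue field of $R'_{\q'}$, the ring $R'_{\q'}$ is regular of dimension less than $n$. By flat descent and localization, so is $R_\q$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $(Q,\n)$ be a complete regular local ring of dimension $r\geq1$. Let $Ax=\beta$ be a finite linear system over $Q$ that is solvable over every discrete valuation ring module-finite over $Q$. Then there is a complex $\mathcal C=(\mathcal C^0\to\dots\to\mathcal C^{r-1})$ of $Q$-modules such that:
\begin{enumerate}
\item $Q$ is a direct summand of $\mathcal C$ in $D(Q)$;
\item each $\mathcal C^s$ is a $Q$-algebra over which the system is solvable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be the rank of the augmented matrix $(A|\beta)$. Let $\fra\subseteq\frb$ be the ideals of $\rho\times\rho$ minors of $A$ and of $(A|\beta)$, so that $\frb\neq0$. The hypothesis gives $\fra V=\frb V$ for each discrete valuation ring $V$ finite over $Q$. Let $Y$ be the blow-up of $\Spec Q$ along $\frb$.

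We claim that $\fra\mathcal O_Y=\frb\mathcal O_Y$. If not, there is a closed point $y$ of the closed fiber with $\frb\mathcal O_y=(g)$ and $\fra\mathcal O_y\subseteq g\m_y$. A nonzero $z\in\n\frb$ is a nonzerodivisor and a nonunit in $\widehat{\mathcal O}_y$. So $\widehat{\mathcal O}_y$ has a one-dimensional integral quotient in which $z\neq0$. Let $V$ be its normalization. The residue field of $V$ is finite over $Q/\n$, and $\n V\neq0$. As $Q$ is complete, $V$ is finite over $Q$. But $\fra V\subseteq g\m_V\subsetneq gV=\frb V$, a contradiction.

Thus, at each point of $Y$, some nonzero $\rho\times\rho$ minor of $A$ divides all $\rho\times\rho$ minors of $(A|\beta)$. Cramer's rule solves the system in every local ring of $Y$, and hence over every affine open subset.

The closed fiber of $Y$ is projective of dimension at most $r-1$. It is therefore covered by $r$ basic affine open subsets of $Y$, and these cover $Y$ by properness. Let $\mathcal C$ be the alternating \v Cech complex of $\mathcal O_Y$ for this cover. Then (2) holds, and (1) is Remark~\ref{rmk:known}(3).
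\end{proof}

\begin{proposition}\label{prop:jets}
Let $R=Q/I$, where $Q$ is a complete regular local ring of dimension $r\geq1$. Let $M\in\md R$, $b\in R$ and $n\geq1$. Suppose that $b\Tor_i^R(M,S)=0$ for all $i\geq n$ and all jets $S$. Then
\[
b^{r(r+1)}\Tor^R_m(M,N)=0\quad\text{for all $m\geq n+r$ and all $R$-modules $N$.}
\]
\end{proposition}

\begin{proof}
Fix $m\geq n+r$ and a resolution $(G,\partial)$ of $M$ by finitely generated free modules. Consider the linear equations
\begin{equation}\label{eq:homotopy}
b\cdot\mathrm{id}_{G_i}=\partial_{i+1}h_i+h_i'\partial_i\qquad(m-r\leq i\leq m+r)
\end{equation}
in unknown matrices $h_i,h_i'$.

These equations are solvable over any jet $S$. Indeed, let $C$ be the cokernel of $\partial_{i+1}\otimes S$, and put $C^*=\Hom_S(C,S)$. Then $\Ext^i_R(M,C)\cong\Hom_S(\Tor_i^R(M,C^*),S)$. This module is killed by $b$, because $C^*$ is a direct sum of jets. So $b$ times the projection $G_i\otimes S\to C$ factors through $\partial_i$. Lifting this factorization gives $h_i'$, and then $h_i$.

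Lift \eqref{eq:homotopy} to $Q$, with extra unknowns for the coefficients of generators of $I$. We obtain a linear system over $Q$ that is solvable over a $Q$-algebra $B$ exactly when \eqref{eq:homotopy} is solvable over $B/IB$. Let $V$ be a discrete valuation ring finite over $Q$. Each $V/(IV+\m_V^j)$ is a jet of $R$, so the system is solvable modulo every power of $\m_V$. Hence it is solvable over $V$.

Let $\mathcal C$ be given by Lemma~\ref{lem:linear}. Then $N$ is a direct summand of $N\lo_Q\mathcal C$ in $D(R)$. So $\Tor^R_m(M,N)$ is a summand of $H_m(M\lo_R(N\lo_Q\mathcal C))$. The latter has a filtration whose factors are subquotients of the $r(r+1)$ modules
\[
\Tor^R_{m+s-j}\bigl(M,\Tor_j^Q(N,\mathcal C^s)\bigr),\qquad 0\leq s\leq r-1,\quad0\leq j\leq r.
\]
Each $\Tor_j^Q(N,\mathcal C^s)$ is a module over $\mathcal C^s/I\mathcal C^s$, where \eqref{eq:homotopy} is solvable. So $b$ kills each factor.
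\end{proof}

\subsection{Frobenius}

Rings in this subsection have prime characteristic $p$. For $a\in R$, let $a_e$ denote the element $a$ of $R^{(e)}$. Thus $a_e$ maps to $a_{e+1}^p$ in $R^{(e+1)}$. The perfection of $R$ is $P=\varinjlim R^{(e)}$.

The finiteness in the next lemma is due to Bhatt and Scholze \cite[\S11]{BS}. We include a version of their induction to record the bound.

\begin{lemma}\label{lem:perf}
If $R$ is complete local of dimension $d$, then $\Tor^P_i(M,N)=0$ for all $i>2d$ and all $P$-modules $M,N$.
\end{lemma}

\begin{proof}
We may assume that $R$ is reduced. If $d=0$, then $P$ is a field. Let $d>0$. By Remark~\ref{rmk:known}(2), there is a nonzerodivisor $\delta\in\ca^{d+1}(R)$ in the maximal ideal.

The ideal $\frd=\bigcup_e\delta_eP$ is flat, and $P'=P/\frd$ is the perfection of $R/\delta R$. Since $\Tor_i^P(M,N)=\varinjlim\Tor_i^{R^{(e)}}(M,N)$, Lemma~\ref{lem:fl} shows that $\frd$ kills this module for $i>d$. For such $i$, it therefore embeds in the $i$-th homology of
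\[
(M\lo_PN)\lo_PP'\simeq(M\lo_PP')\lo_{P'}(N\lo_PP').
\]
Both factors on the right have homology in degrees $0$ and $1$. By induction, the homology vanishes above degree $2+2(d-1)$.
\end{proof}

\begin{proposition}\label{prop:kunz}
Let $R$ be complete local of dimension at most $d$. Suppose that $a_1$ kills $\Tor_i^R(M,R^{(1)})$ for all $i\geq1$ and all $M$ of finite length. Then $a^{8(d+1)^3}\in\ca^{2d+1}(R)$.
\end{proposition}

\begin{proof}
Throughout, $M$ and $N$ have finite length. The hypothesis applies equally to each map $R^{(e)}\to R^{(e+1)}$.

\textit{Step 1: $a^i$ kills $\Tor_i^R(M,P)$ for $i\geq1$.} Put $\sigma_e=1+p+\dots+p^{e-1}$. We show by induction on $e$ that $a_e^{i\sigma_e}$ kills $\Tor^R_i(M,R^{(e)})$. Consider the spectral sequence
\[
\Tor_s^{R^{(e)}}\bigl(\Tor_t^R(M,R^{(e)}),R^{(e+1)}\bigr)\Rightarrow\Tor^R_{s+t}(M,R^{(e+1)}).
\]
In total degree $i$, the $i$ terms with $s\geq1$ are killed by $a_{e+1}$. The term with $s=0$ is killed by $a_{e+1}^{pi\sigma_e}$. Since $\sigma_{e+1}=p\sigma_e+1$, the induction closes. Step 1 follows because $\sigma_e\leq p^e$ and $a$ maps to $a_e^{p^e}$.

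\textit{Step 2: $a^2$ kills the kernel of $M\to M\otimes_RP$.} This is the iteration familiar from the theory of test elements. Write $x_e$ for the image of $x\in M$ in $M\otimes R^{(e)}$. Suppose first that $x_1=0$, and let $\fra$ be the annihilator of $x$. The exact sequence
\[
\Tor_1^R(M/Rx,R^{(1)})\to R^{(1)}/\fra R^{(1)}\to M\otimes R^{(1)}
\]
gives $a\in\fra^{[p]}\subseteq\fra$, so $ax=0$. In the same way, $a_{e-1}$ kills the kernel of $M\otimes R^{(e-1)}\to M\otimes R^{(e)}$.

Now suppose that $a_e^2x_e=0$ for some $e\geq1$. Then $a_{e-1}x_{e-1}$ maps to $a_e^px_e=0$, so $a_{e-1}^2x_{e-1}=0$. Descending induction on $e$ completes Step 2.

\textit{Step 3.} Put $n=2d+1$, $X=M\lo_RN$ and $H=H_n(X)$. We have $X\lo_RP\simeq(M\lo_RP)\lo_P(N\lo_RP)$. So $H_n(X\lo_RP)$ is filtered by subquotients of the modules
\[
\Tor_s^P\bigl(\Tor^R_t(M,P),\Tor^R_u(N,P)\bigr),\qquad s+t+u=n.
\]
The one with $t=u=0$ vanishes by Lemma~\ref{lem:perf}. The others are killed by $a^n$, by Step 1. Hence $a^{n(n+1)^2}$ kills $H_n(X\lo_RP)$.

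The kernel of $H\otimes P\to H_n(X\lo_RP)$ is filtered by subquotients of $\Tor^R_s(H_{n-s+1}(X),P)$ for $2\leq s\leq n+1$. By Step 1, it is killed by $a^{n(n+1)}$. So $a^{n(n+1)(n+2)}$ kills $H\otimes P$. By Step 2, $a^{n(n+1)(n+2)+2}$ kills $H$. This exponent is at most $(n+1)^3=8(d+1)^3$, and Lemma~\ref{lem:fl} applies.
\end{proof}

For the converse, the usual proof of acyclicity relies on the Auslander--Buchsbaum formula. The following lemma replaces it, and is valid in any characteristic. We normalize the dualizing complex $D$ of a complete local ring $(R,\m,k)$ so that $\RHom_R(k,D)\simeq k$. Then $H_i(D)\cong H^i_\m(R)^\vee$ and $\RHom_R(D,D)\simeq R$. Moreover, the minimal free resolution of $D$ has rank $\mu^i(R)$ in degree $i$.

\begin{lemma}\label{lem:dualizing}
Given $n\geq1$ and $d,\beta\geq0$, there is an integer $c$ with the following property. Let $R$ be complete local of dimension at most $d$, with $\mu^i(R)\leq\beta$ for $i\leq n+d$. Then every $a\in\ca^n(R)$ satisfies
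\[
a^c=u_0+\dots+u_d,
\]
where $u_j\in R$ and $u_j\cdot\mathrm{id}_D$ factors through a finite direct sum of copies of $R[j]$.
\end{lemma}

\begin{proof}
Let $G$ be the minimal free resolution of $D$. Put $X=G_{\leq n+d}$, with inclusion $\iota\colon X\to D$. The map $D\to G_{>n+d}$ factors through $G_{\geq d}\to G_{>n+d}$. Both of these complexes are shifts of modules, so the latter map is a class in some $\Ext^{n+1}$ and is killed by $a$. Hence there is $\pi\colon D\to X$ with $\iota\pi=a$.

Represent $\pi\iota$ by a chain map $\varepsilon\colon X\to X$. Let $\lambda\colon\Hom(X,X)\to R$ be a chain map representing $\varphi\mapsto\iota\varphi\pi\in\RHom(D,D)\simeq R$. Writing $\sim$ for chain homotopy, we have
\begin{equation}\label{eq:universal}
\varepsilon^2\sim a\varepsilon,\qquad\lambda(\varepsilon)=a^2,\qquad(\varphi\mapsto\varepsilon\varphi\varepsilon)\sim(\varphi\mapsto\lambda(\varphi)\varepsilon).
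\end{equation}

Only finitely many sequences of ranks can occur for $X$, so we fix one. The data consisting of $a$, the differential of $X$, the chain maps $\varepsilon$ and $\lambda$, and the homotopies in \eqref{eq:universal} then form a solution of a fixed finite system of polynomial equations over $\mathbb Z$. Let $U$ be the ring carrying the universal solution. We use the same letters for the universal data.

Over $U'=U[1/a]$, the map $\varepsilon/a$ is an idempotent of $X$ in the derived category. Its image $W$ is a perfect complex. The complex $\RHom(W,W)$ is the image of the idempotent $\varphi\mapsto\varepsilon\varphi\varepsilon/a^2$ on $\Hom(X,X)$. By \eqref{eq:universal}, this image is $U'$. So every derived fiber of $W$ has one-dimensional total homology, and $W$ is locally a shift of $U'$.

It follows that $\mathrm{id}_W$ is a finite sum of maps factoring through shifts of $U'$, as this can be checked locally. Clear denominators. For some $c'$ depending only on the ranks, $a^{c'}\varepsilon$ is homotopic over $U$ to a finite sum of maps factoring through shifts of $U$.

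Now specialize to $R$ and compose with $\iota$ and $\pi$. This writes $a^{c'+2}\cdot\mathrm{id}_D$ as a sum of maps factoring through complexes $R[j]$. Each summand is multiplication by an element of $R$. It is zero unless $0\leq j\leq d$, because $H_j(D)=0$ otherwise.
\end{proof}

\begin{proposition}\label{prop:acyclic}
Let $R$, $a$ and $c$ be as in Lemma~\ref{lem:dualizing}, with $R$ of characteristic $p$. Put $c''=c(d+1)(n+d)+1$. Then $a_1^{pc''}$ kills $\Tor_1^R(M,R^{(1)})$ for every $M$ of finite length.
\end{proposition}

\begin{proof}
We let $R$ act on $R^{(1)}$ through Frobenius, so we must show that $a^{c''}$ kills this module. Fix $j$ and put $u=u_j$. For $t\neq j$, the element $u$ kills $H_t(D)$. Hence it kills $H^t_\m(R)$ and $H^t_\m(R^{(1)})$. Moreover,
\[
\RHom(M,R)\simeq\RHom(D,\RHom(M,D))\simeq\RHom(D,M^\vee),
\]
so $u$ kills $\Ext^i_R(M,R)$ for $i\neq j$.

Let $N\in\md R$, with first syzygy $\Omega N\subseteq R^l$. Apply $n$ times the exact sequences
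\[
\Ext^i(M,R^l)\to\Ext^i(M,N)\to\Ext^{i+1}(M,\Omega N)\qquad(i>j).
\]
They show that $u^na$ kills $\Ext^{j+1}(M,N)$. By Matlis duality and direct limits, $u^na$ kills $\Tor_{j+1}(M,T)$ for every $\m$-power torsion module $T$.

Since $M\lo R^{(1)}\simeq M\lo\mathrm R\Gamma_\m(R^{(1)})$, the module $\Tor_1(M,R^{(1)})$ is filtered by subquotients of $\Tor_{t+1}(M,H^t_\m(R^{(1)}))$ for $0\leq t\leq d$. It is therefore killed by $u_j^{n+d}a$ for every $j$. As $a^c=\sum u_j$, it is killed by $a^{c''}$.
\end{proof}

\subsection{The criteria}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) By taking syzygies, $a_1$ kills $\Tor^R_i(M,R^{(1)})$ for all $i\geq1$ and all $M\in\md R$. Raising the matrices of a free resolution to the $p$-th power commutes with the flat base change $R\to\widehat{R_\m}$. So each $\widehat{R_\m}$ satisfies the hypothesis of Proposition~\ref{prop:kunz}. Now apply Lemma~\ref{lem:fl}.

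(2) We know that $\ca(R)\subseteq\ja(R)$. Let $a\in\ja(R)$, with associated integer $n\geq1$. By Lemma~\ref{lem:bounded} and Cohen's structure theorem, there is an $r\geq1$ such that every $\widehat{R_\m}$ is a quotient of a complete regular local ring of dimension $r$. Put $E=r(r+1)$.

Apply Proposition~\ref{prop:jets} over $\widehat{R_\m}$ with $M$ a jet. It shows that $a^E$ kills $\Tor_{\geq n+r}(S,N)$ for all jets $S$ and all modules $N$. Apply it again with $M$ arbitrary and $b=a^E$. This gives $a^{E^2}\in\ca^{n+2r}(\widehat{R_\m})$. By Lemma~\ref{lem:fl}, we get $a^{E^2}\in\ca(R)$.

Now let $R$ have characteristic $p$. Part (1) gives $\fa(R)\subseteq\sqrt{\ca(R)}$. Conversely, let $a\in\ca^n(R)$. By Lemmas~\ref{lem:fl} and~\ref{lem:bounded}, Proposition~\ref{prop:acyclic} applies to all the rings $\widehat{R_\m}$ with the same constants. So some power $b$ of $a_1$ kills $\Tor_1^R(M,R^{(1)})$ for all $M$ of finite length.

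It remains to treat an arbitrary $M=R^l/K$. Let
\[
z\in\Tor^R_1(M,R^{(1)})\subseteq K\otimes R^{(1)},
\]
and fix a maximal ideal $\m$. Put $K_j=K+\m^jR^l$. Since $R^l/K_j$ has finite length, $bz$ maps to zero in $K_j\otimes R^{(1)}$. By the Artin--Rees lemma, there is a $j_0$ such that $K\to K/\m^{j-j_0}K$ factors through
\[
K_j/\m^jR^l\cong K/(K\cap\m^jR^l)\qquad\text{for all }j\geq j_0.
\]
Hence $bz\in\bigcap_j\m^j(K\otimes R^{(1)})$. As $K\otimes R^{(1)}$ is finitely generated over $R^{(1)}$, the element $bz$ vanishes locally at $\m$. This holds for all $\m$, so $b\in\fa(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:DLT}, condition (1) says that $\ca(R/\p)\neq0$ for all $\p$. It implies that $\dim R<\infty$ and that each $R/\p$ is J-0. Theorem~\ref{thm:B}(2), applied to each domain $R/\p$, then gives (2), and gives (3) in characteristic $p$. The implication (3)$\Rightarrow$(1) is Theorem~\ref{thm:B}(1).

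Assume (2). By Lemma~\ref{lem:jetreg}, each $R/\p$ is J-0. If $\dim R=\infty$, choose a prime $\p$ maximal with $\dim R/\p=\infty$, and choose a nonzero $a\in\ja(R/\p)$. Then $R/(\p,a)$ has finite dimension by maximality, and $(R/\p)[1/a]$ has finite dimension by Lemma~\ref{lem:jetreg}. This bounds the chains of primes in $R/\p$, a contradiction. So $\dim R<\infty$. Theorem~\ref{thm:B}(2) now gives $\ca(R/\p)\neq0$ for all $\p$.
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\Lambda$ be either $\mathbb F_p[x]_{(x)}$ or $\mathbb Z_{(p)}[x]/(x^{p-1}-p)$. In both cases, $\Lambda$ is a discrete valuation ring with uniformizer $x$ and residue field $\mathbb F_p$, and $p\in x^{p-1}\Lambda$. Let $F$ be its fraction field. In the rational function field $K=F(y,c_1,t_1,c_2,t_2,\dots)$, put
\[
z=xy,\qquad w_i=\frac{(y-c_i)^p-x^{n_i}}{t_i^2}.
\]
Let $C_N=\Lambda[z,c_j,t_j,w_j: j\leq N]$ and $C=\bigcup_NC_N$.

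\textit{Step 1: the local rings.} Fix $i$. The element $w_i$, all the $c_j$ and all the $t_j$ are algebraically independent over $F$, and $K$ has degree $p$ over the field they generate. Let $\Lambda_i$ be the localization at $(x)$ of the polynomial ring over $\Lambda$ in $w_i$, all the $c_j$, and the $t_j$ with $j\neq i$. It is an excellent discrete valuation ring: it either has characteristic zero or is a localization of a polynomial ring in $x$ over a field. Put
\[
Q_i=\Lambda_i[Z,t_i]_{(x,Z,t_i)},\qquad f_i=Z^p-x^p(w_it_i^2+x^{n_i}),\qquad R_i=Q_i/(f_i).
\]
Then $R_i$ is a two-dimensional excellent local hypersurface. It embeds in $K$ by $Z\mapsto x(y-c_i)$.

We claim that $C\subseteq R_i$. Clearly $z=Z+xc_i\in R_i$. For $j\neq i$, expand $(y-c_j)^p=((y-c_i)+(c_i-c_j))^p$. The term $(y-c_i)^p=w_it_i^2+x^{n_i}$ lies in $R_i$. So does $p(y-c_i)^k$ for $k<p$, because $x^k$ divides $p$. As $t_j$ is a unit of $R_i$, we get $w_j\in R_i$.

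Hence $R_i=C_{\m_i}$ for a prime $\m_i$ of $C$. These primes are pairwise incomparable, since $t_i$ lies in $\m_i$ and in no other $\m_j$.

\textit{Step 2: a common prime.} The ring $C$ lies in the discrete valuation ring $\Lambda[y,c_j,t_j:j\geq1]_{(x)}$. Let $\p$ be the kernel of the map from $C$ to its residue field $\mathbb F_p(y,c_j,t_j:j\geq1)$. The images of $w_i$, the $c_j$ and the $t_j$ in this field are algebraically independent. Therefore $\p\subseteq\m_i$ and $\p R_i=(x,z)R_i$. This prime has height one, and $R_i/\p R_i$ is a discrete valuation ring with uniformizer $t_i$. We claim:
\begin{equation}\label{eq:finite}
\text{if $g\in C_N\setminus\p$ and $i>N$, then $g\notin\m_i$.}
\end{equation}
Indeed, modulo $\p$ we have $w_j=(y^p-c_j^p)/t_j^2$. So the image of $g$ is a nonzero rational function of $y^p$ and the $c_j,t_j$ with $j\leq N$. In $R_i/\p R_i$, the element $y^p=c_i^p+w_it_i^2$ has residue $c_i^p$. This residue is transcendental over the field generated by those $c_j,t_j$. So every such nonzero rational function is a unit of $R_i/\p R_i$.

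\textit{Step 3: the ring.} Let $R$ be the localization of $C$ at the complement of $\bigcup_i\m_i$. We check that an ideal $\fra\subseteq\bigcup_i\m_i$ of $C$ lies in some $\m_i$. This is clear if $\fra\subseteq\p$. Otherwise, $\fra\cap C_N\not\subseteq\p$ for large $N$. By \eqref{eq:finite}, we have $\fra\cap C_N\subseteq\m_1\cup\dots\cup\m_N$. By prime avoidance and \eqref{eq:finite}, the set of $i$ with $\fra\cap C_N\subseteq\m_i$ is nonempty and finite. These sets decrease with $N$, so they have a common element.

Thus the maximal ideals of $R$ are the $\m_iR$, with local rings $R_i$. The primes of $R$ inside $\p R$ are $0$ and $\p R=(x,z)R$. Any other prime $\q$ contains an element $g$ lying in only finitely many maximal ideals, by \eqref{eq:finite}. It is then generated by $g$ together with local generators at those maximal ideals. By Cohen's theorem, $R$ is Noetherian. It is a two-dimensional domain satisfying (1).

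\textit{Step 4: proof of (2) and (3).} The ring $R_i[1/x]$ is a localization of
\[
E[Y,w_i,t_i]/(Y^p-w_it_i^2-x^{n_i}),
\]
where $E$ is a purely transcendental extension of $F$. After inverting $t_i$, this ring is a localization of a polynomial ring over $E$. Modulo $t_i$, it is a polynomial ring over $E[Y]/(Y^p-x^{n_i})$, which is a field because $p\nmid n_i$. Hence $R[1/x]$ is regular. Since $f_i\in(x,Z)^2$, the singular locus of $R$ is $V(x)=V(\p R)$.

The quotient $R/\p R$ is regular of dimension one. For any other nonzero prime $\q$, the quotient $R/\q$ is semilocal of dimension at most one, with excellent local rings. This proves (2). By Theorem~\ref{thm:DLT} and Lemma~\ref{lem:fl}, it also shows that $\ca(R/\q)\neq0$ for every nonzero prime $\q$. Theorem~\ref{thm:DLT} then gives (3).

\textit{Step 5: proof of (4).} By Step 4, Theorem~\ref{thm:DLT} and Remark~\ref{rmk:known}(1), it suffices to show that $\ca(R)\neq0$ if and only if $(n_i)$ is bounded.

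Put $m_i=\lceil n_i/2\rceil$. The ideal $J_i=(Z,t_i,x^{m_i})$ of $Q_i$ is generated by a regular sequence, and $f_i\in J_i^2$. Tate's resolution \cite[Theorem 4]{Tate} of $R_i/J_iR_i$ over $R_i$ is nonzero in every degree $\geq0$, and its differentials have entries in $J_i$. So each $\Tor^{R_i}_n(R_i/J_iR_i,R_i/J_iR_i)$ is a nonzero free module over $R_i/J_iR_i\cong\Lambda_i/(x^{m_i})$. Hence $\ca(R_i)\subseteq J_iR_i$.

Suppose that $0\neq a\in\ca(R)$. As $\p R$ has height one, $sx^k\in aR$ for some $k$ and some $s\in R\setminus\p R$. By \eqref{eq:finite}, $s$ is a unit in almost all $R_i$. For these $i$ we get $x^k\in J_iR_i$, that is, $m_i\leq k$. So $(n_i)$ is bounded.

For the converse, recall that $\theta(f_i)\in\ca^3(R_i)$ for every derivation $\theta$ of $Q_i$; compare \cite{Dieterich}. Indeed, a second syzygy over $R_i$ is resolved by a matrix factorization $AB=BA=f_i\cdot\mathrm{id}$. Differentiating these equations shows that multiplication by $\theta(f_i)$ is null-homotopic in positive degrees.

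In characteristic $p$, the derivation $\partial/\partial x$ gives $x^{n_i+p-1}\in\ca^3(R_i)$. In mixed characteristic, $\partial/\partial w_i$ and $Z\,\partial/\partial Z$ give the elements $x^pt_i^2$ and $px^p(w_it_i^2+x^{n_i})$, and hence $px^{n_i+p}$. In both cases, $x^{n_i+2p}\in\ca^3(R_i)$. If $(n_i)$ is bounded, Lemma~\ref{lem:fl} puts a power of $x$ in $\ca^3(R)$.
\end{proof}

\begin{remark}
Suppose that all $n_i\geq2$. The finite extension $R[y]$ is singular at the point over each $\m_i$, where its equation is $Y^p=w_it_i^2+x^{n_i}$. It is regular at the unique point over $\p$, which lies in the closure of these points by \eqref{eq:finite}. So its singular locus is not closed. For bounded $(n_i)$, this gives singular rings that satisfy Theorem~\ref{thm:A} and are not J-2.
\end{remark}

\end{document}
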